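\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\IT}{\mathrm{IT}_0}
\newcommand{\GV}{\mathrm{GV}}
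\newcommand{\tTheta}{\widetilde\Theta}

\title{The Gauss map and hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang--Jiang and Meng--Popa recently proved Beauville's conjecture
that hyperelliptic Jacobians are the only principally polarized complex
abelian varieties with $\dim\Sing(\Theta)=g-3$. We give a short proof
from classical results, valid in all dimensions at once.
Kawamata--Viehweg vanishing for the Gauss map and a count of sections
of $2\Theta$ produce two vector fields on a surface in the abelian
variety, and one of their integral curves has minimal class. The proof
uses neither Hodge modules, nor the classification of $\GV$ subschemes,
nor Prym varieties.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
All varieties are defined over $\CC$.

Andreotti and Mayer \cite{AM67} proposed to detect Jacobians by the
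size of $\Sing(\Theta)$. For a principally polarized abelian variety
of dimension $g$, the largest possible dimension of this locus is
$g-2$, and Ein--Lazarsfeld \cite{EL97} showed that only products attain
it. Hyperelliptic Jacobians attain the next value, $g-3$. Beauville
conjectured that nothing else does, and proved this for $g\leq5$ by
means of Prym varieties \cite{Beauville77}. The general case was
settled independently by Huang--Jiang \cite{HJ26} and Meng--Popa
\cite{MP26}. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
A principally polarized complex abelian variety $(A,[\Theta])$ with
\[
 \codim_A\Sing(\Theta)=3
\]
is isomorphic to the polarized Jacobian of a smooth hyperelliptic curve.
\end{theorem}

Debarre \cite{Debarre06} had shown that this statement implies the
generic reducedness, in codimension two, of the base scheme of any ample
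line bundle on an abelian variety.

The proofs in \cite{HJ26,MP26} follow a common plan. The theory of
Hodge modules supplies an ideal $J$, cosupported in $\Sing(\Theta)$,
for which $J(2\Theta)$ satisfies $\IT$. One proves that $J$ defines
a $\GV$ subscheme and applies the structure theory of Pareschi--Popa
\cite{PP08} and Schreieder \cite{Schreieder17}. For $g\geq6$ one then
quotes Chen's work on $\GV$ subschemes of codimension three
\cite{Chen26}, which in turn uses Schreieder's characterization of
Jacobians by curve summands \cite{Schreieder16}. For $g\leq5$ one
quotes Beauville.

We go instead through an identity between theta functions. Let $V$ be
the universal cover of $A$, and let $\Theta$ be the divisor of the
Riemann theta function $\theta$ on $V$.

\begin{theorem}\label{thm:identity}
Suppose that $\codim_A\Sing(\Theta)=3$. Then $\Theta=Y+Z$, where
$Y\subseteq\Sing(\Theta)$ is irreducible of dimension $g-3$ and $Z$ is
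an irreducible surface with the following property. For every $s\in V$
lying over $Z$, there is a unique quadratic form $Q_s$ on $V^*$ such that
\begin{equation}\label{eq:identity}
 \theta(x+s)\,\theta(x-s)=Q_s\bigl(d\theta(x)\bigr)
 \qquad\text{whenever }\theta(x)=0.
\end{equation}
It depends holomorphically on $s$.
\end{theorem}

For the Jacobian of a hyperelliptic curve $C$, the surface is $C-C$ and
\eqref{eq:identity} is a degenerate case of Fay's trisecant identity.

The argument has three steps. First, the Gauss map defines a nef and
big line bundle on a resolution of $\Theta$, so Kawamata--Viehweg
vanishing already gives a suitable ideal $J$. This replaces Hodge
modules. Second, $J(2\Theta)$ has exactly $1+g(g+1)/2$ independent
sections, and the evident sections $\theta^2$ and
$\theta_i\theta_j-\theta\theta_{ij}$ account for all of them. This is
\eqref{eq:identity}. Third, $Q_s$ is a product of two vectors tangent
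to $Z$, and \eqref{eq:identity} forces the curves $Z\cap(\Theta-w)$,
for $w\in\Theta$, to follow the two resulting vector fields. Uniqueness
of integral curves gives a curve summand of $\Theta$, and Matsusaka's
criterion applies to it. The last two steps replace the theorems of
Chen and Beauville.

Several ideas are borrowed, although we prove each in the form we need.
Lemma~\ref{lem:support}, and its use through Chern characters in
Proposition~\ref{prop:chern}, come from \cite{HJ26,MP26}. The two
statements of Section~\ref{sec:summands} are Schreieder's
\cite{Schreieder16,Schreieder17}, and the trace method there is his
extension of an idea of Ran \cite{Ran81}. We include short proofs,
which a reader willing to quote those papers may skip. Finally,
\eqref{eq:identity} says that $Z$ lies in the base locus of the linear
system $\Gamma_{00}$. For $g\geq4$ one could therefore also finish with
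the $\Gamma_{00}$ conjecture, just proved by Grushevsky--Shatsila
\cite{GS26}. We do not use their theorem, but the way we bound the rank
of $Q_s$ in Lemma~\ref{lem:fields} also occurs in the proof of
\cite[Theorem~10]{GS26}.

Section~\ref{sec:preliminaries} lists the classical results we rely on,
and Section~\ref{sec:summands} treats summands of $\Theta$.
Theorem~\ref{thm:identity} is proved in Section~\ref{sec:identity},
and Theorem~\ref{thm:main} in Section~\ref{sec:curves}.

\section{Preliminaries}\label{sec:preliminaries}

The hypothesis of Theorem~\ref{thm:main} implies that $g\geq3$. It also
implies that $\Theta$ is irreducible: an ample divisor is connected, and
two components that meet do so in codimension two in $A$.
\emph{From now on, $g\geq3$ and $\Theta$ is irreducible.}
Subvarieties are closed and irreducible.

\subsection{Notation and theta functions}
We identify each tangent space of $A$ with $V$, and the holomorphic
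$k$-forms on $A$ with $\bigwedge^kV^*$. A point of $A$ and a lift of it
to $V$ are denoted by the same letter. Put $L=\OO_A(\Theta)$ and
$\vartheta=c_1(L)$, so that $\int_A\vartheta^g=g!$. A coherent sheaf $F$
satisfies $\IT$ if $H^i(A,F\otimes P)=0$ for all $i>0$ and
$P\in\Pic^0(A)$.

We use the following standard facts \cite[Chapters~3 and~4]{BL04}.
The function $\theta$ is even. The map
$s\mapsto P_s=t_s^*L\otimes L^{-1}$ is an isomorphism $A\to\Pic^0(A)$,
so no nonzero translation preserves $\Theta$. The function
$\theta(x+s)$ spans $H^0(A,L\otimes P_s)$. The sections of $L^2$ are
the second order theta functions, and all of them are even. They
include $\theta(x+s)\theta(x-s)$ and
$\theta_i\theta_j-\theta\theta_{ij}$, where subscripts denote partial
derivatives. The $\theta_i$ restrict to sections of $L|_\Theta$ and
define the Gauss map
\[
 \gamma:\Theta\setminus\Sing(\Theta)\longrightarrow\PP(V^*)\simeq\PP^{g-1},
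 \qquad x\longmapsto[d\theta(x)].
\]
This map is dominant \cite[Proposition~4.4.2]{BL04}, hence a local
isomorphism at a general point.

Choose a basis $e_1,\ldots,e_g$ of $V^*$ such that
$\frac{\mathrm i}2\sum e_j\wedge\overline e_j$ represents $\vartheta$,
and declare the induced basis of each $\bigwedge^kV^*$ orthonormal.
With $\epsilon_k=2^{-k}\mathrm i^{k^2}$, we have
\begin{equation}\label{eq:norm}
 \epsilon_k\int_A\alpha\wedge\overline\beta\wedge
 \frac{\vartheta^{g-k}}{(g-k)!}=\langle\alpha,\beta\rangle
 \qquad\bigl(\alpha,\beta\in\textstyle\bigwedge^kV^*\bigr).
\end{equation}

\subsection{Singularities and vanishing}

\begin{theorem}\label{thm:classical}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The irreducible divisor $\Theta$ is normal, with rational
singularities.
\item Let $\pi:X'\to X$ be a birational morphism of projective varieties
with $X'$ smooth, and let $N$ be a nef and big line bundle on $X'$. Then
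$H^i(X',\omega_{X'}\otimes N)=0$ and $R^i\pi_*(\omega_{X'}\otimes N)=0$
for $i>0$.
\item A variety with terminal singularities is smooth in codimension two.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), see \cite[Theorem~1]{EL97}. Statement (ii) is
Kawamata--Viehweg vanishing \cite[Theorem~2.64 and Corollary~2.68]{KM98},
and (iii) is \cite[Corollary~5.18]{KM98}.
\end{proof}

\subsection{Chern characters}
We take Chern characters in $H^*(A,\mathbf Q)$ and put
$\dim\varnothing=-1$.

\begin{proposition}\label{prop:ch-facts}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If a bounded complex $K$ of coherent sheaves on $A$ is exact
outside a closed set $X$, then $\ch_k(K)$ is a rational combination of
classes of $(g-k)$-dimensional subvarieties of $X$.
\item If $F$ is a coherent sheaf and $H^*(A,F\otimes P)=0$ for all $P$
outside a closed subset of $\Pic^0(A)$ of dimension $m$, then
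$\ch_k(F)=0$ for $k>m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (i) follows from the localization sequence for Chow groups.
In (ii), base change shows that the Fourier--Mukai transform $\Phi(F)$
is exact outside the given subset. By (i), $\ch_{g-k}(\Phi(F))=0$ for
$k>m$. Up to sign, this class corresponds to $\ch_k(F)$ under
Poincar\'e duality \cite[Corollary~5.29 and Lemma~9.23]{Huybrechts06}.
\end{proof}

\subsection{Jacobians}

\begin{theorem}\label{thm:jacobians}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item If an irreducible curve $C\subset A$ has class
$\vartheta^{g-1}/(g-1)!$, then $C$ is smooth and $(A,[\Theta])$ is its
polarized Jacobian.
\item If $C$ is a smooth nonhyperelliptic curve of genus $g\geq3$, then
$\dim\Sing(\Theta_C)\leq g-4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is Matsusaka's criterion \cite[\S11.8]{BL04}. The
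second combines Riemann's singularity theorem with Martens' theorem
\cite[Chapter~IV, Theorem~5.1]{ACGH85}.
\end{proof}

\section{Summands of the theta divisor}\label{sec:summands}

The two results of this section are \cite[\S3]{Schreieder17} and
\cite[Theorem~1]{Schreieder16}. Recall that the trace of a form under a
generically finite surjective map is the sum of its pullbacks by the
local inverses. Between smooth projective varieties, the trace of a
holomorphic form is holomorphic.

\begin{lemma}\label{lem:trace}
Let $\Theta=Y+Z$ for subvarieties of dimensions $g-1-m$ and $m$. Let
$\delta$ be the degree of the addition map $f:Y\times Z\to\Theta$, and
let $p$ be the projection to $Z$. For $1\leq k\leq m$ and
$\alpha\in\bigwedge^kV^*$,
\[
 \Tr_f(p^*\alpha)=\lambda\,\alpha|_\Theta,
 \qquad\lambda=\delta\binom mk\Big/\binom{g-1}k.
\]
In particular, if $\alpha\neq0$, then $\alpha$ does not restrict to zero
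on the smooth locus of $Z$.
\end{lemma}

\begin{proof}
Let $\tTheta$ be a resolution of $\Theta$. The only cohomology of
$L^{-1}$ is $H^g(L^{-1})\simeq\CC$, which maps isomorphically to
$H^g(\OO_A)$. As $k\leq g-1$, Theorem~\ref{thm:classical}(i) gives
$H^k(\OO_A)\simeq H^k(\OO_\Theta)\simeq H^k(\OO_{\tTheta})$. By Hodge
symmetry, each holomorphic $k$-form on $\tTheta$ comes from a unique form
on $A$. Hence $\Tr_f(p^*\alpha)=\tau(\alpha)|_\Theta$ for an
endomorphism $\tau$ of $\bigwedge^kV^*$.

A general $x\in\Theta$ has $\delta$ preimages $(y_j,z_j)$, and
$T_x\Theta=T_{y_j}Y\oplus T_{z_j}Z$ for each of them. If $\rho_j$ is
the projector onto the second summand, then
\begin{equation}\label{eq:projectors}
 \tau(\alpha)|_{T_x\Theta}=\sum_{j=1}^{\delta}\rho_j^*(\alpha|_{T_x\Theta}).
\end{equation}
So $\tau(\alpha)$ vanishes on $T_x\Theta$ whenever $\alpha$ does. In
other words, $\xi\wedge\tau(\xi\wedge\beta)=0$ for $\xi=d\theta(x)$ and
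every $\beta\in\bigwedge^{k-1}V^*$. Since $\gamma$ is dominant, this
holds for all $\xi\in V^*$. Thus $\tau(\xi_1\wedge\cdots\wedge\xi_k)$
is divisible by each $\xi_i$, and every nonzero decomposable form is an
eigenvector of $\tau$. These forms make up an irreducible spanning set,
so $\tau$ is a scalar $\lambda$. Taking traces of the operators in
\eqref{eq:projectors} gives $\lambda\binom{g-1}k=\delta\binom mk$.
\end{proof}

\begin{proposition}\label{prop:curve-summand}
If $\Theta=W+C$ for subvarieties of dimensions $g-2$ and $1$, then
$[C]=\vartheta^{g-1}/(g-1)!$. Hence $(A,[\Theta])$ is the Jacobian of
$C$.
\end{proposition}

\begin{proof}
Let $f:C\times W\to\Theta$ be addition, $\delta$ its degree, and $p,q$
the two projections. Put $\lambda=\delta/(g-1)$. For a subvariety $U$
of dimension $k$, define an endomorphism $H_U$ of $\bigwedge^kV^*$ by
$\langle H_U\alpha,\beta\rangle=\epsilon_k\int_U\alpha\wedge\overline\beta$.
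By \eqref{eq:norm} and Poincar\'e duality, $H_U=n\cdot\id$ if and only if
$[U]=n\vartheta^{g-k}/(g-k)!$.

Let $\alpha,\beta,\eta$ be holomorphic forms on $A$ of degrees $1$,
$g-2$, $g-1$. On $C\times W$ we have
$p^*\alpha\wedge f^*\beta=p^*\alpha\wedge q^*\beta$ and
$f^*\eta=\sum_jp^*e_j\wedge q^*(\iota_j\eta)$, where $\iota_j$ is the
contraction adjoint to $e_j\wedge(\,\cdot\,)$. By Fubini's theorem,
\[
 \epsilon_{g-1}\int_{C\times W}p^*\alpha\wedge f^*(\beta\wedge\overline\eta)
 =\sum_j\langle H_C\alpha,e_j\rangle\langle H_W\beta,\iota_j\eta\rangle
 =\langle H_C\alpha\wedge H_W\beta,\eta\rangle.
\]
By Lemma~\ref{lem:trace} and \eqref{eq:norm}, the left side equals
$\lambda\langle\alpha\wedge\beta,\eta\rangle$. Therefore
\begin{equation}\label{eq:operators}
 H_C\alpha\wedge H_W\beta=\lambda\,\alpha\wedge\beta.
\end{equation}
Wedging with $H_C\alpha$ and varying $\beta$ gives
$H_C\alpha\wedge\alpha=0$ for all $\alpha$. So $H_C$ is a scalar $n>0$,
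and then \eqref{eq:operators} shows that $H_W$ is the scalar
$n'=\lambda/n$. Thus
\[
 [C]=n\frac{\vartheta^{g-1}}{(g-1)!},\qquad
 [W]=n'\frac{\vartheta^2}2,\qquad \delta=nn'(g-1).
\]
The class $\vartheta^2/2$ is indivisible in $H^4(A,\mathbf Z)$, so $n'$
is a positive integer.

Translate $C$ and $W$ in opposite directions so that $0$ is a smooth
point of $C$ and $W\not\subseteq\Sing(\Theta)$. For $0\neq c\in C$, the
intersection $\Theta\cap(\Theta+c)$ has class $\vartheta^2$. It contains
$W+c$ and, since $\Theta$ is symmetric, also $-W$. These two subvarieties
are distinct for all but finitely many $c$, because $W+C\ne-W$.
Comparing classes, we get $n'=1$ and
\begin{equation}\label{eq:weil}
 \Theta\cap(\Theta+c)=(W+c)\cup(-W)
 \qquad\text{for all but finitely many }c\in C.
\end{equation}

Now intersect $C$ with $x-\Theta$, for a general $x\in\Theta$. Such an
$x$ lies neither in $\pm W$ nor in $\Theta+c$ for the finitely many
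$c\neq0$ excluded in \eqref{eq:weil}. So the intersection consists of
$0$ and the $\delta$ points $c$ with $x-c\in W$. It is transverse at
$0$, since $\gamma$ is dominant. It is transverse at the other points
because, for general $(c,w)\in C\times W$, the divisor $\Theta$ is smooth
at $w$ and $T_cC\not\subseteq T_w\Theta$, by the last assertion of
Lemma~\ref{lem:trace}. Hence
\[
 ng=\Theta\cdot C=1+\delta=1+n(g-1),
\]
and $n=1$. Theorem~\ref{thm:jacobians}(i) gives the second statement.
\end{proof}

\section{The Jacobian ideal and second order theta functions}
\label{sec:identity}

We turn to Theorem~\ref{thm:identity}. The ideal we need comes from
the multiplier ideal, on $\Theta$, of the Jacobian ideal.

\begin{proposition}\label{prop:ideal}
There is an ideal sheaf $J\subseteq\OO_A$, locally containing
$\theta,\theta_1,\ldots,\theta_g$, such that $J\otimes L^2$ satisfies
$\IT$ and $J$ vanishes on every $(g-3)$-dimensional component of
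$\Sing(\Theta)$.
\end{proposition}

\begin{proof}
Let $\mathfrak j\subseteq\OO_\Theta$ be the ideal generated by the
$\theta_i$. Take a projective resolution $\pi:\tTheta\to\Theta$ that is
an isomorphism over the smooth locus and satisfies
$\mathfrak j\cdot\OO_{\tTheta}=\OO_{\tTheta}(-F)$ for a divisor $F$. The
line bundle $N=\pi^*L(-F)$ is the pullback of $\OO(1)$ by the morphism
extending $\gamma\circ\pi$, so it is nef and big.

We have $\omega_\Theta=L|_\Theta$, and the exceptional divisor
$K_\pi=K_{\tTheta}-\pi^*K_\Theta$ is effective by
Theorem~\ref{thm:classical}(i). Hence
\[
 \mathfrak a=\pi_*\OO_{\tTheta}(K_\pi-F)
\]
is an ideal of $\OO_\Theta$ containing $\mathfrak j$, and
$\mathfrak a\otimes L^2=\pi_*(\omega_{\tTheta}\otimes N)$.
Theorem~\ref{thm:classical}(ii), applied to $N\otimes\pi^*P$ for
$P\in\Pic^0(A)$, shows that this sheaf satisfies $\IT$. Let $J$ be the
preimage of $\mathfrak a$ in $\OO_A$. Then $J\otimes L^2$ satisfies $\IT$
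because of the exact sequence
\[
 0\longrightarrow L\xrightarrow{\ \theta\ }J\otimes L^2
 \longrightarrow\mathfrak a\otimes L^2\longrightarrow0.
\]

Over the open set where $\mathfrak a=\OO_\Theta$, we have $K_\pi\geq F$.
Every exceptional prime divisor occurs in $F$, so this open set has
terminal singularities. By Theorem~\ref{thm:classical}(iii), it meets
no $(g-3)$-dimensional component of $\Sing(\Theta)$.
\end{proof}

For the next two statements, let $0\neq J\subsetneq\OO_A$ be any ideal
sheaf such that $J\otimes L^2$ satisfies $\IT$. Let $X$ be its zero
scheme, and put
\[
 d=\dim X,\qquad M=J\otimes L,\qquad
 S=\{s\in A:H^0(A,M\otimes P_s)\neq0\}.
\]
Thus $S$ is the closed set of those $s$ for which $\theta(x+s)$ lies in
$J$. In particular $X+S\subseteq\Theta$ as sets, and $S\neq A$.

\begin{lemma}[\cite{HJ26,MP26}]\label{lem:support}
If $s\notin S$, then $H^*(A,M\otimes P_s)=0$.
\end{lemma}

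\begin{proof}
Let $\mu:A\times A\to A$ be addition. View a local section of
$\mu_*(L\boxtimes L)$ as a function $G$ on an open subset of $V\times V$.
For fixed $b$, the function $x\mapsto G(b+x,b-x)$ is a second order theta
function, hence even. So $G$ is symmetric in its two arguments. If $G$
lies in $M\boxtimes L$, it therefore lies in
$(M\boxtimes L)\cap(L\boxtimes M)=M\boxtimes M$. This proves that
\[
 \mu_*(M\boxtimes M)=\mu_*(M\boxtimes L).
\]
Call this sheaf $E$. The sheaf $M\boxtimes L$ is flat over $A$ via
$\mu$, and its restriction to each fiber is a twist of $J\otimes L^2$ by
an element of $\Pic^0(A)$. So its higher direct images vanish. For
$P=P_s$, the composite
\[
 H^*(E\otimes P)\longrightarrow
 H^*\bigl((M\boxtimes M)\otimes\mu^*P\bigr)\longrightarrow
 H^*\bigl((M\boxtimes L)\otimes\mu^*P\bigr)
\]
is then an isomorphism, and the second arrow is onto. Since
$\mu^*P=P\boxtimes P$, the K\"unneth formula identifies that arrow with
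\[
 \id\otimes r:H^*(M\otimes P)\otimes H^*(M\otimes P)\longrightarrow
 H^*(M\otimes P)\otimes H^*(L\otimes P),
\]
where $r$ is induced by $M\subseteq L$. Now $H^*(L\otimes P)$ is $\CC$,
placed in degree zero, and $H^0(M\otimes P)=0$. So $r=0$, and
surjectivity forces $H^*(M\otimes P)=0$.
\end{proof}

\begin{proposition}\label{prop:chern}
There are subvarieties $Y\subseteq X$ and $Z\subseteq S$, of dimensions
$d$ and $g-1-d$, with $\Theta=Y+Z$. Moreover $\dim S=g-1-d$ and
\[
 \ch(M)=\sum_{k=0}^{g-1-d}\frac{\vartheta^k}{k!}.
\]
\end{proposition}

\begin{proof}
Put $m=\dim S\leq g-1$. We have $\ch(M)=e^\vartheta-\ch(L|_X)$.
Proposition~\ref{prop:ch-facts} and Lemma~\ref{lem:support} give
\begin{equation}\label{eq:ch}
 \ch_k(M)=\frac{\vartheta^k}{k!}\quad(k\leq g-1-d),
 \qquad \ch_k(M)=0\quad(k>m).
\end{equation}
Hence $m\geq g-1-d$. Also $\vartheta^{m+1}/(m+1)!=\ch_{m+1}(L|_X)$ is a
rational combination of classes of subvarieties of $X$ of dimension
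$e=g-1-m$.

Let $Z$ be an $m$-dimensional component of $S$ and $z$ a smooth point of
$Z$. Let $\eta$ be the product of $e$ independent linear forms vanishing
on $T_zZ$. By \eqref{eq:norm},
$\int_A\eta\wedge\overline\eta\wedge\vartheta^{m+1}\neq0$. So there is
an $e$-dimensional subvariety $Y\subseteq X$ with a smooth point $y$ such
that $\eta|_{T_yY}\neq0$. Then $T_yY\cap T_zZ=0$, so $Y+Z$ has
dimension $g-1$ and equals $\Theta$.

It remains to exclude $m\geq g-d$. Let $x$ be a smooth point of a
$d$-dimensional component $X_0$ of $X_{\mathrm{red}}$, and let $\alpha$
generate $\bigwedge^{g-d}\Ann(T_xX_0)$. If $m\geq g-d$,
Lemma~\ref{lem:trace} gives a smooth point $z'\in Z$ with
$\alpha|_{T_{z'}Z}\neq0$. Then $T_xX_0+T_{z'}Z=V$, so $X_0+Z=A$. This
contradicts $X+S\subseteq\Theta$.
\end{proof}

\begin{remark}
The groups $H^i(A,M\otimes P)$ vanish for $i>d+1$, and $S$ has
codimension $d+1$. So the last two statements also recover the result
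of \cite{HJ26,MP26} that $X$ is a $\GV$ subscheme of minimal class.
We need nothing further about $X$, not even that it is reduced or
irreducible.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Take $J$ from Proposition~\ref{prop:ideal}. Its zero scheme is supported
in $\Sing(\Theta)$ and has dimension $g-3$. Proposition~\ref{prop:chern}
provides $Y$ and the surface $Z\subseteq S$. By Riemann--Roch it also
gives
\[
 h^0(A,J\otimes L^2)
 =\int_Ae^\vartheta\Bigl(1+\vartheta+\frac{\vartheta^2}2\Bigr)
 =1+g+\binom g2=1+\frac{g(g+1)}2.
\]
The sections $\theta^2$ and $\theta_i\theta_j-\theta\theta_{ij}$, for
$i\leq j$, belong to this space. The products $\theta_i\theta_j$ are
linearly independent on $\Theta$ because $\gamma$ is dominant, so these
sections form a basis. For $s$ over $Z$, the function
$\theta(x+s)\theta(x-s)$ is a section of $J\otimes L^2$. Expanding it in
the basis and restricting to $\Theta$ gives \eqref{eq:identity}, with
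unique coefficients that are holomorphic in $s$.
\end{proof}

\section{Integral curves and hyperelliptic Jacobians}\label{sec:curves}

Assume that $\codim_A\Sing(\Theta)=3$, and let $Y$, $Z$ and $Q_s$ be as
in Theorem~\ref{thm:identity}. Call $(y,s)\in Y\times Z$ \emph{good} if
$y$ and $s$ are smooth points of $Y$ and $Z$, the point $s$ is nonzero in
$A$, and $y+s$ is a smooth point of $\Theta$ at which $\gamma$ is a local
isomorphism. Since $Y+Z=\Theta$, the good pairs form a dense Zariski
open set.

\begin{lemma}\label{lem:fields}
There are a nonempty analytic open subset $\Omega$ of the smooth locus of
$Z$, lifted to $V$, and nowhere vanishing holomorphic vector fields $u,v$
on $\Omega$ such that
\[
 Q_s(\xi)=\xi(u(s))\,\xi(v(s))\qquad(s\in\Omega,\ \xi\in V^*).
\]
\end{lemma}

\begin{proof}
Let $(y,s)$ be good. As $y\in\Sing(\Theta)$, the function
$\theta(x-s)$ vanishes to order at least two at $x=y+s$. By
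\eqref{eq:identity}, so does the function $Q_s(d\theta(x))$ on $\Theta$.
Since $\gamma$ is a local isomorphism there, the quadric $Q_s$ vanishes
to order at least two at $\gamma(y+s)$. That is, $d\theta(y+s)$ lies in
the kernel of $Q_s$.

The inclusion $y+Z\subseteq\Theta$ shows that $\gamma(y+s)$ belongs to
$\PP(\Ann T_sZ)\simeq\PP^{g-3}$. When $y$ moves in $Y$ and $s$ stays
fixed, these points sweep out a set of dimension $g-3$, so they span
$\PP(\Ann T_sZ)$. The kernel of $Q_s$ thus contains $\Ann T_sZ$, which
means that $Q_s\in\Sym^2T_sZ$. Also $Q_s\neq0$, because neither
$\theta(x+s)$ nor $\theta(x-s)$ vanishes identically on $\Theta$.

So, over a dense open subset of $Z$, the $Q_s$ are nonzero binary
quadratic forms varying holomorphically. They factor holomorphically on
any sufficiently small open set where the discriminant is either nowhere
zero or identically zero.
\end{proof}

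\begin{proposition}\label{prop:integral-curve}
There are a curve $C\subset Z$ and a subvariety $W$ of dimension $g-2$
with $\Theta=W+C$.
\end{proposition}

\begin{proof}
There are countably many nonzero abelian subvarieties $B\subseteq A$.
For each of them, $\{x:x+B\subseteq\Theta\}$ is a proper closed subset of
$\Theta$. We may therefore choose a good pair $(y_0,s_0)$ with
$s_0\in\Omega$ such that
\begin{equation}\label{eq:no-coset}
 y_0+s_0+B\not\subseteq\Theta\qquad\text{for every such }B.
\end{equation}
Let $W$ be an irreducible component of $\Theta\cap(\Theta-s_0)$ through
$y_0$. It has dimension $g-2$. Since $\gamma$ is a local isomorphism at
$y_0+s_0$, the image of $W+s_0$ under $\gamma$ also has dimension $g-2$,
and is not contained in $\PP(\Ann T_{s_0}Z)$. So for $w$ in a dense
open subset $W^\circ\subseteq W$, the function
\[
 h_w(s)=\theta(w+s)\qquad(s\in\Omega)
\]
vanishes at $s_0$ with nonzero differential. Its zero set defines a
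smooth curve germ $\Gamma_w$ at $s_0$.

For $s\in\Gamma_w$ we may put $x=w+s$ in \eqref{eq:identity}. Since
$\theta(w)=0$, Lemma~\ref{lem:fields} gives
\[
 (uh_w)(s)\cdot(vh_w)(s)=\theta(w+2s)\,\theta(w)=0.
\]
One of the two derivatives $uh_w$, $vh_w$ must vanish identically on
$\Gamma_w$. Hence $\Gamma_w$ is the germ of the integral curve of $u$ or
of $v$ through $s_0$. These two germs do not depend on $w$.

On the other hand, $\Gamma_w$ is the germ at $s_0$ of the algebraic set
$Z\cap(\Theta-w)$. Its Zariski closure is thus an irreducible curve
$C_w\subset Z$ with $w+C_w\subseteq\Theta$. At most two curves $C_w$
occur, so one of them, say $C$, occurs for a Zariski dense set of
$w\in W$. It follows that $W+C\subseteq\Theta$.

If $W+C\neq\Theta$, then $W+C$ is irreducible of dimension $g-2$, so
$W+c=W+s_0$ for all $c\in C$. Then $W+s_0$ is invariant under the nonzero
abelian subvariety generated by $C-s_0$. Since
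$y_0+s_0\in W+s_0\subseteq\Theta$, this contradicts \eqref{eq:no-coset}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:integral-curve} and~\ref{prop:curve-summand},
$(A,[\Theta])$ is the polarized Jacobian of a smooth curve $C$ of genus
$g\geq3$. As $\dim\Sing(\Theta)=g-3$, Theorem~\ref{thm:jacobians}(ii)
shows that $C$ is hyperelliptic.
\end{proof}

\end{document}
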